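\documentclass[twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{}

\newcommand{\dcat}[1]{{\rm D}(#1)}
\newcommand{\dfbcat}[1]{{\rm D}_{b}^{f}(#1)}
\newcommand{\cat}[1]{{\mathcal{#1}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\susp}{\Sigma}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}

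\title[The local to global principle for level]{A short proof of the\\local to global principle\\for generation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letz proved that, for complexes $G$ and $X$ with finitely generated total homology over a commutative noetherian ring, $G$ generates $X$ as soon as it does so at every prime ideal. We derive this from the fact that localization commutes with colimits. The proof needs no coghost maps, no induction on the number of cones, and no lifting of triangles from the local rings.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that generation in the bounded derived category of a commutative noetherian ring $R$ is a local property. One says that $G$ \emph{generates} $X$ when $X$ lies in the smallest thick subcategory containing $G$. The \emph{level} $\level_R^G(X)$, also called generation time, counts the steps needed to build $X$, and it is finite exactly when $G$ generates $X$. These notions come from \cite{BvdB} and \cite{ABIM}.

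The result in question is the main theorem of Letz \cite[Theorem~3.6]{Letz}:

\begin{mainthm}
For complexes $G$ and $X$ with finitely generated total homology over a commutative noetherian ring $R$, the level $\level_R^G(X)$ is finite if and only if $\level_{R_\fp}^{G_\fp}(X_\fp)$ is finite for every prime ideal $\fp$. It suffices to test the maximal ideals.
\end{mainthm}

For $G=R$ and $X$ a module, this is the local criterion for finite projective dimension of Bass and Murthy \cite[Lemma~4.5]{BM}.

Several proofs are available. Letz uses the converse coghost lemma of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}, and localizes the constructions in its proof to show that the loci of bounded level are open. Dey, Liu and Shaul \cite{DLS} extend the openness, and with it the theorem, to other triangulated categories. The theorem also follows from the earlier local-global principle of Benson, Iyengar and Krause \cite[Section~5]{BIK}, which rests on a theory of local cohomology for cohomological functors.

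The closest work, and the most direct route we know in the literature, is that of Dey and Mifune \cite[Proposition~3.1 and Corollary~3.3(2)]{DM}, building on Liu \cite{Liu}. They first show, by induction on level, that each object generated by $G_\fp$ is a summand of the localization of an object generated by $G$. Each step adds complements to a triangle over $R_\fp$ and lifts the result to $R$. They then lift a retraction onto $X_\fp$ by clearing denominators, and find that an element outside $\fp$ annihilates $X$ in the Verdier quotient by $\thick_R(G)$.

Our proof omits both lifting steps. The idea is to regard $X_\fp$ as a complex over $R$, and to evaluate on it the homological functor
\[
H=\Hom_{\dcat{R}/\thick_R(G)}(X,-)\,,
\]
defined on the full derived category. This functor is a colimit of functors represented by complexes with finitely generated total homology, so it commutes with localization of such complexes. Writing $H^*$ for the sum of $H$ over all suspensions, the whole argument is
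\[
H^*(G)=0 \implies H^*(G_\fp)=0 \implies H^*(X_\fp)=0 \implies H^*(X)_\fp=0\,.
\]
Thus $H(X)=0$, which says that $G$ generates $X$.

The ingredients are not new. The colimit formula is Verdier's \cite{Verdier}, testing $X$ locally in the quotient is as in \cite{Liu,DM}, and localizing filtered colimits of representable functors is a basic tool of \cite{BIK}. Our contribution is the shortcut displayed above.

Section~\ref{sec:level} collects definitions and two standard lemmas, with proofs. The theorem is proved in Section~\ref{sec:localGlobal}. Section~\ref{sec:counting}, which is not needed for the theorem, recovers the numerical change of rings results of \cite{Letz}.

\section{Level and fractions}\label{sec:level}

In this section we fix notation and record what we need about Verdier quotients and flat modules. Throughout, $R$ is a commutative noetherian ring and $\otimes$ means $\otimes_R$. We write $\dcat{R}$ for the derived category of all $R$-modules, and $\dfbcat{R}$ for its thick subcategory of complexes with finitely generated total homology.

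\subsection*{Level}
A subcategory is \emph{thick} when it is full, triangulated and closed under direct summands. The smallest thick subcategory of $\dcat{R}$ containing $G$ is written $\thick_R(G)$.

\begin{definition}
Set $\thick_R^0(G)=\{0\}$, and let $\thick_R^1(G)$ consist of the summands of finite direct sums of complexes $\susp^iG$, for $i\in\mathbb{Z}$. For $n\geq2$, let $\thick_R^n(G)$ consist of the summands of those $Z$ that fit in an exact triangle
\[
Z'\to Z\to Z''\to\susp Z'
\]
with $Z'\in\thick_R^{n-1}(G)$ and $Z''\in\thick_R^1(G)$. Then $\level_R^G(X)$ is the infimum of the $n$ with $X\in\thick_R^n(G)$. The same notation is used over any ring.
\end{definition}

These subcategories are closed under suspensions and finite direct sums, and they form an ascending chain with union $\thick_R(G)$; see \cite[Section~2]{ABIM}. It is immediate from the definition that exact functors do not increase level.

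\subsection*{Fractions}
Fix a thick subcategory $\cat{S}$ of $\dfbcat{R}$ and an object $X$ of $\dfbcat{R}$. Let $\cat{W}$ be the category whose objects are the maps $w\colon X_w\to X$ in $\dcat{R}$ with $\cone(w)\in\cat{S}$, and whose morphisms are the maps over $X$. Every $X_w$ lies in $\dfbcat{R}$, so $\cat{W}$ is essentially small. For $Z$ in $\dcat{R}$ define the $R$-module
\begin{equation}\label{eq:H}
H(Z)=\colim_{w\in\cat{W}^{op}}\Hom_{\dcat{R}}(X_w,Z)\,.
\end{equation}
This is the usual description of $\Hom_{\dcat{R}/\cat{S}}(X,Z)$ by fractions. The next lemma is therefore part of the construction of the Verdier quotient; see \cite[Chapter~II, \S2]{Verdier}. We include the verification for completeness.

\begin{lemma}\label{fractions}
The functor $H$ takes exact triangles to long exact sequences and vanishes on $\cat{S}$. If $H(X)=0$, then $X\in\cat{S}$.
\end{lemma}
\begin{proof}
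Given $w\in\cat{W}$ and $f\colon X_w\to Y$ with $Y\in\cat{S}$, complete $f$ to an exact triangle $X'\xrightarrow{t}X_w\xrightarrow{f}Y\to\susp X'$. Then $ft=0$, and $wt\in\cat{W}$ by the octahedral axiom. Hence $H(Y)=0$.

The same construction shows that $\cat{W}$, which contains $\id_X$, is cofiltered. For $v,w\in\cat{W}$, take $f$ to be the composite $X_w\to X\to\cone(v)$; then $wt$ factors through $v$. For two maps $p,q\colon X_w\to X_v$ over $X$, the difference $p-q$ factors through some $f\colon X_w\to\susp^{-1}\cone(v)$; then $pt=qt$. Since filtered colimits are exact, the first assertion follows.

If $H(X)=0$, then $\id_X$ vanishes in the colimit, so some $w\in\cat{W}$ is the zero map. Then $X$ is a summand of $\cone(w)$.
\end{proof}

\subsection*{Flat modules}
An element $x$ of a flat $R$-module $F$ defines, for each complex $Z$, a map $\iota_x\colon Z\to F\otimes Z$ by $z\mapsto x\otimes z$.

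\begin{lemma}\label{flat}
For $A$ and $Z$ in $\dfbcat{R}$ and a flat $R$-module $F$, the natural map
\[
F\otimes\Hom_{\dcat{R}}(A,Z)\longrightarrow\Hom_{\dcat{R}}(A,F\otimes Z)\,,\qquad x\otimes f\longmapsto\iota_x f\,,
\]
is an isomorphism.
\end{lemma}
\begin{proof}
We may assume that $Z$ is a bounded complex. Resolve $A$ by a complex $P$ of finitely generated projective modules with $P_i=0$ for $i\ll0$. In each degree $\Hom_R(P,Z)$ is a finite sum of modules $\Hom_R(P_i,Z_j)$, so $F\otimes\Hom_R(P,Z)\cong\Hom_R(P,F\otimes Z)$. Take homology in degree zero and use that $F$ is flat.
\end{proof}

\section{The local to global principle}\label{sec:localGlobal}

We now prove the theorem, and then comment on the scope of the argument.

\begin{theorem}\label{main}
Let $G$ and $X$ be in $\dfbcat{R}$, where $R$ is a commutative noetherian ring. The following are equivalent:
\begin{enumerate}
\item $\level_R^G(X)$ is finite;
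\item $\level_{R_\fp}^{G_\fp}(X_\fp)$ is finite for every prime ideal $\fp$;
\item $\level_{R_\fm}^{G_\fm}(X_\fm)$ is finite for every maximal ideal $\fm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Localization is exact, so (1) implies (2), and (2) includes (3).

Assume (3). Let $H$ be the functor \eqref{eq:H} for $\cat{S}=\thick_R(G)$, and fix a maximal ideal $\fm$. Localization commutes with colimits, so Lemma~\ref{flat} with $F=R_\fm$ gives
\begin{equation}\label{eq:key}
H(Z_\fm)\cong\colim_w\Hom_{\dcat{R}}(X_w,Z)_\fm\cong H(Z)_\fm
\qquad\text{for all } Z\in\dfbcat{R}\,.
\end{equation}
By Lemma~\ref{fractions}, the complexes of $R_\fm$-modules on all of whose suspensions $H$ vanishes form a thick subcategory of $\dcat{R_\fm}$. It contains $G_\fm$, by \eqref{eq:key} and because $H(\susp^iG)=0$ for all $i$. By (3) it contains $X_\fm$, and so $H(X)_\fm\cong H(X_\fm)=0$. As $\fm$ was arbitrary, $H(X)=0$. Lemma~\ref{fractions} now gives $X\in\thick_R(G)$.
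\end{proof}

\begin{discussion}
The proof works unchanged for complexes $G$ and $X$ in $\dfbcat{\Lambda}$, where $\Lambda$ is any left noetherian ring and one localizes at the primes of its center. Indeed, Lemma~\ref{fractions} is formal, and the proof of Lemma~\ref{flat} applies when $F$ is a flat module over the center. This covers the Noether algebras of \cite[3.7]{Letz}, and requires no finiteness of $\Lambda$ over its center.
\end{discussion}

\begin{discussion}
The isomorphism \eqref{eq:key} uses only that $R_\fm$ is flat. With a faithfully flat $R$-algebra $S$ in its place, the same proof shows that $G$ generates $X$ whenever $S\otimes G$ generates $S\otimes X$ over $S$. Lifting triangles by clearing denominators does not give this, since a map over $S$ need not be a unit multiple of a map defined over $R$.
\end{discussion}

\section{Counting cones}\label{sec:counting}

In this section we keep track of the number of cones, to show that the numerical results \cite[Corollaries~2.16 and~3.4, Proposition~3.5]{Letz} do not require the converse coghost lemma either. Fix $G$ and $X$ in $\dfbcat{R}$.

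\subsection*{Factorization}
The following lemma replaces the vanishing of $H$ on $\thick_R(F\otimes G)$. Its inductive step is the familiar one for compact objects; compare \cite[Proposition~2.2.4]{BvdB}.

\begin{lemma}\label{factor}
Let $F$ be a flat $R$-module and $Z\in\thick_R^n(F\otimes G)$. Every map $f\colon A\to Z$ with $A\in\dfbcat{R}$ factors through an object of $\thick_R^n(G)$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For fixed $n$, the complexes $Z$ satisfying the conclusion are closed under suspensions, finite direct sums and summands. By Lemma~\ref{flat}, a map $A\to F\otimes G$ is a finite sum $\sum_{i=1}^r\iota_{x_i}g_i$, so it factors through $G^{\oplus r}$. This settles $n=1$.

For $n\geq2$ we may assume there is an exact triangle $Z'\xrightarrow{u}Z\xrightarrow{v}Z''\to\susp Z'$ with $Z'\in\thick_R^{n-1}(F\otimes G)$ and $Z''\in\thick_R^1(F\otimes G)$. The map $vf$ factors through some $A\to Y''$ with $Y''\in\thick_R^1(G)$. Form an exact triangle $A'\xrightarrow{t}A\to Y''\to\susp A'$. Then $A'\in\dfbcat{R}$ and $vft=0$, so $ft=uf'$ for some $f'\colon A'\to Z'$.

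By induction, $f'$ factors through some $A'\to Y'$ with $Y'\in\thick_R^{n-1}(G)$. Form an exact triangle $A''\xrightarrow{t'}A'\to Y'\to\susp A''$. Then $ftt'=uf't'=0$, so $f$ factors through $\cone(tt')$. The octahedral axiom gives an exact triangle $Y'\to\cone(tt')\to Y''\to\susp Y'$, and hence $\cone(tt')\in\thick_R^n(G)$.
\end{proof}

\subsection*{Change of rings}
Let $E=\Hom_{\dcat{R}}(X,X)$, a finitely generated $R$-module. The maps in $E$ that factor through an object of $\thick_R^n(G)$ form a submodule $J_n$, because $\thick_R^n(G)$ is closed under finite direct sums. Set $M_n=E/J_n$.

\begin{proposition}\label{criterion}
Let $S$ be a flat $R$-algebra, not necessarily commutative or noetherian. For every $n\geq0$,
\[
\level_S^{S\otimes G}(S\otimes X)\leq n\quad\iff\quad S\otimes M_n=0\,.
\]
\end{proposition}
\begin{proof}
Identify $S\otimes E$ with $\Hom_{\dcat{R}}(X,S\otimes X)$ by Lemma~\ref{flat}. Then $S\otimes J_n$ consists exactly of the maps that factor through an object of $\thick_R^n(G)$. Indeed, a finite sum of such maps is again one. Conversely, for $a\colon X\to Y$ and $b\colon Y\to S\otimes X$ with $Y\in\thick_R^n(G)$, Lemma~\ref{flat} gives $b=\sum\iota_{s_i}b_i$, and so $ba=\sum s_i\otimes b_ia$ lies in $S\otimes J_n$.

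If the level is at most $n$, restriction of scalars gives $S\otimes X\in\thick_R^n(S\otimes G)$. By Lemma~\ref{factor} we get $S\otimes J_n=S\otimes E$, that is, $S\otimes M_n=0$.

If $S\otimes M_n=0$, then $\iota_1\colon X\to S\otimes X$ factors through some $Y\in\thick_R^n(G)$. By adjunction, the identity of $S\otimes X$ in $\dcat{S}$ factors through $S\otimes Y$, which lies in $\thick_S^n(S\otimes G)$. Thus $S\otimes X$ lies there too.
\end{proof}

\begin{corollary}
Let $R$ be nonzero.
\begin{enumerate}
\item For each $n\geq 0$, the primes $\fp$ with $\level_{R_\fp}^{G_\fp}(X_\fp)\leq n$ form an open subset of $\Spec(R)$.
\item The largest of the levels $\level_{R_\fp}^{G_\fp}(X_\fp)$ exists, is attained at a maximal ideal, and equals $\level_R^G(X)$.
\item If $S$ is a faithfully flat $R$-algebra, then $\level_S^{S\otimes G}(S\otimes X)=\level_R^G(X)$.
\end{enumerate}
\end{corollary}
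\begin{proof}
By Proposition~\ref{criterion}, the set in (1) is the complement of the support of the finitely generated module $M_n$. The case $S=R$ shows that $\level_R^G(X)\leq n$ if and only if $M_n=0$, and (3) follows.

For (2), set $\ell=\level_R^G(X)$. No local level exceeds $\ell$, so for $\ell=0$ any maximal ideal will do. For $0<\ell<\infty$, take a maximal ideal in the support of $M_{\ell-1}\neq0$. For $\ell=\infty$, the chain $J_0\subseteq J_1\subseteq\cdots$ stabilizes at some $J_N\neq E$, and a maximal ideal in the support of $M_N$ lies in the support of every $M_n$.
\end{proof}

\end{document}
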